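# Equilibria in the fair-competition regime: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez, Carrillo and Hoffmann described the minimisers and stationary states of the Keller–Segel free energy with power-law diffusion and a Riesz kernel of the same homogeneity. We give a short, self-contained proof of their theorem, in all dimensions and for all exponents. We split the kernel into a Lipschitz part and a small singular part. One absorption lemma then gives both the boundedness and the Lipschitz continuity of minimisers, without iteration. We use neither the Hardy–Littlewood–Sobolev inequality nor the Riesz rearrangement inequality.

## 1. Statements and earlier proofs

Let $N\ge1$, $0<|k|<N$, $m=1-k/N$, $\chi>0$ and $W(x)=|x|^k/k$. Let $\mathcal P$ be the set of probability densities in $L^m(\mathbb R^N)$. For $\mu\in\{0,1\}$ put

$$
\mathcal F_\mu(\rho)=\frac1{N(m-1)}\int\rho^m+\chi\iint W(x-y)\rho(x)\rho(y)\,dx\,dy+\frac\mu2\int|x|^2\rho .
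$$

The value $\mu=0$ corresponds to the original variables and $\mu=1$ to self-similar variables.

We use the definitions of [CCH]. A *minimiser* minimises $\mathcal F_\mu$ among the densities in $\mathcal P$ with finite energy and centre of mass $0$. A *stationary state* is a bounded probability density $\rho$ such that $\rho^m\in W^{1,2}_{\rm loc}$, $\nabla S:=\nabla W*\rho\in L^1_{\rm loc}$, and

$$
\tfrac1N\nabla\rho^m=-2\chi\rho\nabla S-\mu x\rho \tag{1}
$$

in distributions. If $k\le1-N$, the convolution is a principal value, and one also requires $\rho\in C^{0,\alpha}(\mathbb R^N)$ for some $\alpha\in(1-k-N,1)$.

For $k<0$ the critical strength is $\chi_c=1/C_*$, where $C_*$ is the best constant in

$$
\iint|x-y|^kf(x)f(y)\,dx\,dy\le C_*\|f\|_1^{2-m}\|f\|_m^m,\qquad f\ge0. \tag{2}
$$

We check below that $C_*<\infty$. The main theorem of [CCH] (Theorem 2.8 there) is the following.

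**Theorem 1 (critical case).** *Let $-N<k<0$, $\chi=\chi_c$ and $\mu=0$. Minimisers exist. Every minimiser is radially symmetric and non-increasing, compactly supported, bounded and Lipschitz, and is a stationary state. Conversely, every stationary state is a minimiser, up to translation.*

In [CCH] the converse assumes a finite second moment. We do not need this assumption. The same proof gives their Theorem 2.9.

**Theorem 2 (subcritical case).** *Let $-N<k<0$ and $0<\chi<\chi_c$. For $\mu=0$ there are no minimisers and no stationary states. For $\mu=1$, minimisers exist and are radially symmetric, non-increasing, bounded, Lipschitz stationary states. Moreover, for $\mu=1$ every stationary state is continuous and compactly supported.*

Their remaining result, Theorem 2.11, concerns $k>0$ and is independent of these two. For completeness we prove it in Section 5.

### Earlier proofs

The Newtonian case $k=2-N$ goes back to Lieb and Oxford [LO] and to Blanchet, Carrillo and Laurençot [BCL]. The proof for general $k$ in [CCH] has three substantial parts.

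- Existence and symmetry use the Hardy–Littlewood–Sobolev (HLS) inequality, Helly's theorem, and the Riesz rearrangement inequality with its equality cases.
- Boundedness is proved by iterating a radial estimate. That estimate needs four cases and an appendix on hypergeometric functions.
- The regularity required of a stationary state comes from fractional Sobolev embeddings and a second iteration, with Schauder estimates for the fractional Laplacian.

Carrillo, Hoffmann, Mainini and Volzone [CHMV] prove boundedness by constructing a competitor, but for $m>1-k/N$. The simplest treatment I know that includes $m=1-k/N$ is that of Bozzola and Mainini [BM], who also allow nonlinear potentials. They obtain existence and symmetry from HLS and Riesz rearrangement, obtain boundedness by a bootstrap with HLS, and then prove Hölder regularity.

### What is new

The contribution is the proof. Lemma 1 below replaces both iterations and the potential theory behind them. Existence follows from averaging (2) over balls, and symmetry from one reflection identity. Beyond calculus, Theorems 1 and 2 need only Hölder's inequality, Young's convolution inequality, and weak compactness of bounded sequences in $L^m$ and of tight sequences of probability measures. All $N$ and $k<0$ are treated together.

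The devices have precedents. Absorbing a small part of an operator is the idea of Brezis and Kato [BK] and of regularity lifting [MCL]. Concentration functions are used as in Lions [L]. Polarisation and the truncated dilation field are used for the Choquard equation by Moroz and Van Schaftingen [MV]. No result of these papers is invoked.

## 2. Splitting the kernel

In Sections 2–4 we have $k<0$. Write

$$
\lambda=-k,\qquad \theta=\frac\lambda N=m-1\in(0,1),\qquad K(x)=|x|^{-\lambda},\qquad V(x)=\frac{\mu\lambda}2|x|^2,
$$

$$
D(f)=\int f\,(K*f),\qquad E(f)=\lambda\mathcal F_\mu(f)=\int f^m-\chi D(f)+\int Vf .
$$

For $r>0$ let

$$
K=K_r+J_r,\qquad K_r=\min(K,r^{-\lambda}).
$$

The function $K_r$ is bounded and Lipschitz and vanishes at infinity, while $0\le J_r\le K1_{\{|x|<r\}}$. Introduce the conjugate exponents

$$
p=\frac m{1-\theta},\qquad q=\frac m{2\theta}.
$$

Since $\lambda q=Nm/2<N$, we have $K\in L^q_{\rm loc}$. Thus $\varepsilon_r:=\|J_r\|_q$ and $\|J_r\|_1$ tend to $0$ as $r\to0$. Young's inequality gives

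$$
\|J_r*f\|_{m/\theta}\le\varepsilon_r\|f\|_m. \tag{3}
$$

The exponent $m/\theta$ is conjugate to $m$, so for $f\ge0$,

$$
0\le D(f)-\int f\,(K_r*f)\le\varepsilon_r\|f\|_m^2. \tag{4}
$$

Both sides of (2) scale in the same way under $f\mapsto sf(t\,\cdot)$, for $s,t>0$. Therefore

$$
C_*=\sup\{D(f): f\ge0,\ \|f\|_1=\|f\|_m=1\}\le1+\varepsilon_1<\infty .
$$

By (2),

$$
E(f)\ge\Big(1-\frac\chi{\chi_c}\Big)\int f^m+\int Vf\qquad(f\in\mathcal P). \tag{5}
$$

**Lemma 1 (absorption).** *Let $a\ge0$ satisfy $\varepsilon_r\|a\|_p\le\frac12$, and let $M\ge0$ be a constant. If $0\le U\in L^{m/\theta}$ and $U\le M+J_r*(aU)$ a.e., then $U\le2M$ a.e.*

*Proof.* By Hölder's inequality, $J_r*a\le\frac12$. Put $Z=(U-2M)_+\in L^{m/\theta}$. Inserting $U\le2M+Z$ in the right side of the hypothesis gives $Z\le J_r*(aZ)$. By (3) and Hölder's inequality,

$$
\|Z\|_{m/\theta}\le\varepsilon_r\|aZ\|_m\le\varepsilon_r\|a\|_p\|Z\|_{m/\theta}\le\tfrac12\|Z\|_{m/\theta}.
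$$

Hence $Z=0$. ∎

**Lemma 2.** *Let $\rho\in L^1\cap L^\infty$. Then $K*\rho$ is continuous and vanishes at infinity. Suppose also that $|\rho(x)-\rho(y)|\le C|x-y|^\alpha$ for some $\alpha\in[0,1]$ with $\alpha>\lambda+1-N$. Then $K*\rho$ is $C^1$ with bounded gradient, and uniformly in $x$,*

$$
\nabla(K*\rho)(x)=\lim_{r\to0}\int_{|x-y|>r}\nabla K(x-y)\rho(y)\,dy. \tag{6}
$$

*Proof.* Since $\|J_r\|_1\to0$, we have $K_r*\rho\to K*\rho$ uniformly. This proves the first claim. The integral in (6) is the bounded continuous function $\nabla(K_r*\rho)$. As $\nabla K$ is odd, its values for two radii $s<r$ differ by

$$
\Big|\int_{s<|z|<r}\nabla K(z)\big(\rho(x-z)-\rho(x)\big)\,dz\Big|\le C'r^{\alpha+N-\lambda-1}.
$$

So these gradients converge uniformly. ∎

The lemma applies to every stationary state, with $\alpha=0$ if $k>1-N$. Whenever it applies, $\nabla S=-\lambda^{-1}\nabla(K*\rho)$, and (1) reads

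$$
\theta\nabla\rho^m=\rho\,\nabla(2\chi K*\rho-V). \tag{7}
$$

## 3. Minimisers

We treat together the *critical case* ($\chi=\chi_c$, $\mu=0$) and the *confined case* ($\chi<\chi_c$, $\mu=1$). Until Step 5 we minimise $E$ over all of $\mathcal P$, with no constraint on the centre of mass.

### Step 1. Existence

We first find a minimising sequence $(f_n)$ that is tight and bounded in $L^m$. In the confined case, (5) shows that any minimising sequence will do.

In the critical case, choose $f_n\in\mathcal P$ with $\|f_n\|_m=1$ and $D(f_n)\to C_*$. Then $E(f_n)\to0$, and $\inf E=0$ by (5). For $L>1$ let $Q_n(L)=\sup_z\int_{B(z,L)}f_n$. Apply (2) to $f_n1_{B(z,L)}$ and integrate over $z\in\mathbb R^N$. This gives

$$
\iint\frac{|B(x,L)\cap B(y,L)|}{|B(0,L)|}\,K(x-y)f_n(x)f_n(y)\,dx\,dy\le C_*Q_n(L)^{2-m}.
$$

If $|x-y|\le\sqrt L$, the fraction is at least $(1-L^{-1/2})^N$. The other pairs $(x,y)$ contribute at most $L^{-\lambda/2}$ to $D(f_n)$. Hence

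$$
(1-L^{-1/2})^N\big(D(f_n)-L^{-\lambda/2}\big)\le C_*Q_n(L)^{2-m},
$$

and so $\liminf_nQ_n(L)\to1$ as $L\to\infty$. After translating each $f_n$, a fixed ball $B(0,L_0)$ carries more than half of its mass for all large $n$. Any ball of radius $L$ carrying more than half of the mass meets this one, and so lies in $B(0,L_0+2L)$. Thus $(f_n)$ is tight.

In both cases a subsequence converges to some $\rho\in\mathcal P$, weakly in $L^m$ and weakly as probability measures. The product measures also converge weakly, so $\int f_n(K_r*f_n)\to\int\rho\,(K_r*\rho)$ for each $r$. By (4), $D(f_n)\to D(\rho)$. The other two terms of $E$ are lower semicontinuous. Therefore $\rho$ minimises $E$.

### Step 2. The Euler–Lagrange equation

From now on, $\rho$ is any density that minimises $E$ over $\mathcal P$. Put

$$
P=m\rho^\theta\in L^{m/\theta},\qquad w=2\chi K*\rho-V+c,
$$

where the constant $c$ is chosen so that $\int(P-w)\rho=0$.

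Let $\sigma$ be any bounded probability density with compact support. The right derivative of $E((1-t)\rho+t\sigma)$ at $t=0$ is $\int(P-w)\sigma$, and it must be non-negative. Hence $P\ge w$ a.e. By the choice of $c$, equality holds a.e. on $\{\rho>0\}$. That is,

$$
P=w_+\quad\text{a.e.} \tag{8}
$$

In the critical case $E(\rho)=0$, so

$$
c=m\int\rho^m-2\chi D(\rho)=(m-2)\int\rho^m<0. \tag{9}
$$

### Step 3. Boundedness and compact support

Let $a=(2\chi/m)\rho^{1-\theta}$. Then $a\in L^p$ and $2\chi\rho=aP$. Fix $r$ so small that $\varepsilon_r\|a\|_p\le\theta/4$. By (8),

$$
P\le|c|+2\chi r^{-\lambda}+J_r*(aP).
$$

Lemma 1 shows that $P$, and hence $\rho$, is bounded.

By Lemma 2, $K*\rho$ is continuous and vanishes at infinity. We may therefore take $\rho$ continuous, with (8) valid everywhere. As $|x|\to\infty$, the function $w$ tends to $c<0$ in the critical case and to $-\infty$ in the confined case. So $\rho$ has compact support.

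### Step 4. Lipschitz continuity and stationarity

Replacing $V$ by $\widetilde V=\min(V,\|2\chi K*\rho+c\|_\infty)$ does not change $w_+$. Thus

$$
P=\big(g+J_r*(2\chi\rho)\big)_+,\qquad\text{where } g=2\chi K_r*\rho-\widetilde V+c\ \text{ is Lipschitz.}
$$

Fix $h\in\mathbb R^N$ and let $U=|P(\cdot+h)-P|\in L^{m/\theta}$. As a function of $P$, the quantity $2\chi\rho=2\chi(P/m)^{1/\theta}$ has the increasing derivative $a/\theta$. The mean value theorem gives

$$
2\chi|\rho(\cdot+h)-\rho|\le bU,\qquad b=\frac{a+a(\cdot+h)}\theta,\qquad \varepsilon_r\|b\|_p\le\tfrac12 .
$$

Consequently

$$
U\le\operatorname{Lip}(g)|h|+J_r*(bU).
$$

By Lemma 1, $U\le2\operatorname{Lip}(g)|h|$. So $P$ is Lipschitz. Since $P$ is bounded and $1/\theta>1$, the density $\rho$ is Lipschitz as well, and it lies in $C^{0,\alpha}$ for every $\alpha\in(0,1)$.

Lemma 2 now gives $w\in C^1$. Hence $\rho^m=(w_+/m)^{m/\theta}$ is $C^1$, and the chain rule gives $\theta\nabla\rho^m=\rho\nabla w$. This is (7), so $\rho$ is a stationary state.

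### Step 5. Symmetry

The density $\rho$ has compact support, and moving its centre of mass to $0$ does not increase $E$. So minimisers in the sense of Section 1 exist, and they are exactly the centred densities that minimise $E$ over $\mathcal P$. Let $\rho$ be one of them.

Take a half-space $H=\{x\cdot e<t\}$ with $|e|=1$ and $t\ge0$. Let $\bar x$ be the reflection of $x$ in $\partial H$. For $x\in H$ put $s(x)=\rho(x)+\rho(\bar x)$ and $u(x)=\rho(x)-\rho(\bar x)$. With $K^\pm(x,y)=K(x-y)\pm K(x-\bar y)$, we have

$$
2D(\rho)=\iint_{H\times H}\Big(K^+(x,y)\,s(x)s(y)+K^-(x,y)\,u(x)u(y)\Big)\,dx\,dy,
$$

and $K^->0$ on $H\times H$.

Exchange the values $\rho(x)$ and $\rho(\bar x)$ wherever $u(x)<0$. This preserves $s$, the mass and $\int\rho^m$, and it replaces $u$ by $|u|$. It does not increase $\int V\rho$, since $|x|\le|\bar x|$ on $H$. If $u$ took both signs, the exchange would strictly increase $D$, contradicting minimality. So $u$ has one sign. Since $\rho$ is centred,

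$$
\int_H(t-x\cdot e)\,u=\int_{\mathbb R^N}(t-x\cdot e)\,\rho=t\ge0 .
$$

It follows that $u\ge0$.

Given distinct points $x,y$ with $|x|\le|y|$, apply this to $H=\{z:|z-x|<|z-y|\}$, whose closure contains $0$. We get $\rho(x)\ge\rho(y)$. Thus $\rho$ is radially symmetric and non-increasing.

## 4. Stationary states

**Lemma 3.** *If $\mu=0$ and $\chi>0$, every stationary state satisfies $E(\rho)=0$.*

*Proof.* Test (7) against a smooth compactly supported vector field $X$. Use (6), and symmetrise in $x$ and $y$ before letting $r\to0$. This gives

$$
-\theta\int\rho^m\operatorname{div}X=\chi\iint\big(X(x)-X(y)\big)\cdot\nabla K(x-y)\,\rho(x)\rho(y)\,dx\,dy.
$$

The limit is justified because the last integrand is bounded in absolute value by the integrable function $\lambda\operatorname{Lip}(X)K(x-y)\rho(x)\rho(y)$.

Take $X(x)=x\,\eta(x/R)$, where $\eta\in C_c^\infty$ equals $1$ near $0$. Its Lipschitz constant does not depend on $R$. Let $R\to\infty$. Dominated convergence and the identity $z\cdot\nabla K(z)=-\lambda K(z)$ give $\theta N\int\rho^m=\lambda\chi D(\rho)$. Since $\theta N=\lambda$, this says that $E(\rho)=0$. ∎

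**Proof of Theorem 1.** Section 3 proves the assertions about minimisers. Since $\inf_{\mathcal P}E=0$, Lemma 3 shows that every stationary state minimises $E$ over $\mathcal P$. By Step 3 it has compact support, so it can be centred by a translation. ∎

**Proof of Theorem 2.** Let $\mu=0$. By (5), $E>0$ on $\mathcal P$, so Lemma 3 excludes stationary states. The identity $E(t^N\rho(t\,\cdot))=t^\lambda E(\rho)$ excludes minimisers.

Let $\mu=1$. Section 3 proves the assertions about minimisers. Let $\rho$ be any stationary state. By (7) and Lemma 2, $\nabla\rho^m$ is locally bounded, so $\rho$ is continuous. Then (7) shows that $\rho^m\in C^1$.

Since $\nabla(K*\rho)$ is bounded, there is $R$ such that the radial derivative of $2\chi K*\rho-V$ is at most $-1$ for $|x|\ge R$. By (7), along each ray beyond radius $R$ the function $m\rho^\theta$ is non-increasing, with slope at most $-1$ as long as it is positive. Hence $\rho(x)=0$ for $|x|\ge R+m\|\rho\|_\infty^\theta$. ∎

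## 5. Complement: the case $k>0$

The following statement contains Theorem 2.11 of [CCH]. Parts (a) and (c) streamline the arguments given there. Part (b) for $\mu=0$ is known from the theory of reverse HLS inequalities [CDDFH].

**Theorem 3.** *Let $0<k<N$ and $\chi>0$.*

*(a) If $\mu=0$ or $k\ge2$, there is no stationary state.*

*(b) If $\mu=0$ or $k\ge2N/(N+2)$, then $\inf\mathcal F_\mu=-\infty$, so there is no minimiser.*

*(c) If $\mu=1$ and $k\le1$, there is a continuous, radially symmetric, non-increasing stationary state with finite $k$th moment.*

*Proof.* For a bounded probability density $\rho$, the integral $\nabla W*\rho$ converges absolutely exactly when $\int|y|^{(k-1)_+}\rho<\infty$. It is then locally bounded, and it is the gradient of

$$
S_\rho(x)=\int\big(W(x-y)-W(y)\big)\rho(y)\,dy,\qquad\text{which satisfies }|S_\rho(x)|\le C(1+|x|^k).
$$

(a) By (1), $\rho^m$ is locally Lipschitz. On a component $\Omega$ of the open set $\{\rho>0\}$, equation (1) integrates to

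$$
\rho^{-k/N}=A+\frac km\Big(2\chi S_\rho+\frac\mu2|x|^2\Big) \tag{10}
$$

with a constant $A$. The right side is locally bounded on $\mathbb R^N$, so $\rho$ cannot tend to $0$ at a boundary point of $\Omega$. Hence $\Omega=\mathbb R^N$. If $\mu=0$ or $k\ge2$, then (10) gives $\rho\ge C^{-1}(1+|x|)^{-N}$, which is not integrable.

(b) Let $f=(|x|^N\log|x|)^{-1/m}1_{\{|x|>2\}}$. Then $\int f^m=\infty$, while $\int|x|^\beta f<\infty$ for $0\le\beta\le k/m$. This range contains $k$, and it contains $2$ when $k\ge2N/(N+2)$. Normalise $f1_{\{|x|<n\}}$ to have mass one. As $n\to\infty$, the first term of $\mathcal F_\mu$ tends to $-\infty$ and the others stay bounded.

(c) Let $\mathcal C$ be the set of radial non-decreasing functions $u$ with $u(0)=0$ and $|u(x)-u(y)|\le W(x-y)$. It is convex, and compact for locally uniform convergence. For $u\in\mathcal C$ and $A>0$ consider

$$
\Big(A+\frac km\big(2\chi u+\tfrac12|x|^2\big)\Big)^{-N/k}.
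$$

Its integral is finite and jointly continuous in $(A,u)$, by dominated convergence. It decreases strictly to $0$ as $A\to\infty$. It tends to $\infty$ as $A\to0$, because $u\le W$. So exactly one value $A(u)$ gives a probability density $\rho_u$. The map $u\mapsto A(u)$ is continuous, and hence so is $u\mapsto\rho_u\in L^1$.

Since $k\le1$, we have $|W(x)-W(y)|\le W(x-y)$. Thus $S_{\rho_u}$ has the modulus of continuity required in $\mathcal C$, and $|S_{\rho_u}-S_{\rho_v}|\le W\|\rho_u-\rho_v\|_1$. Moreover,

$$
S_{\rho_u}(x)=\lim_{t\to\infty}\Big[\big((t-W)_+*\rho_u\big)(0)-\big((t-W)_+*\rho_u\big)(x)\Big].
$$

A convolution of non-negative radial non-increasing functions is radial and non-increasing: this is clear for indicators of balls and follows in general by superposition. So $u\mapsto S_{\rho_u}$ maps $\mathcal C$ continuously into itself.

By the Schauder–Tychonoff theorem, a continuous self-map of a non-empty compact convex subset of a locally convex space has a fixed point. At a fixed point $u$, the density $\rho_u$ is bounded, positive, locally Lipschitz and radially decreasing. It satisfies (10), and therefore (1). Its $k$th moment is finite because $\rho_u\le C|x|^{-2N/k}$ and $2N/k>N+k$. ∎

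## References

[BCL] A. Blanchet, J. A. Carrillo, Ph. Laurençot, *Critical mass for a Patlak–Keller–Segel model with degenerate diffusion in higher dimensions*, Calc. Var. Partial Differential Equations 35 (2009), 133–168.

[BK] H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.

[BM] F. Bozzola, E. Mainini, *Equilibria of aggregation-diffusion models with nonlinear potentials*, arXiv:2508.20523.

[CCH] V. Calvez, J. A. Carrillo, F. Hoffmann, *Equilibria of homogeneous functionals in the fair-competition regime*, arXiv:1610.00939.

[CDDFH] J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank, F. Hoffmann, *Reverse Hardy–Littlewood–Sobolev inequalities*, arXiv:1807.09189.

[CHMV] J. A. Carrillo, F. Hoffmann, E. Mainini, B. Volzone, *Ground states in the diffusion-dominated regime*, Calc. Var. Partial Differential Equations 57 (2018), article 127.

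[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.

[LO] E. H. Lieb, S. Oxford, *Improved lower bound on the indirect Coulomb energy*, Int. J. Quantum Chem. 19 (1981), 427–439.

[MCL] C. Ma, W. Chen, C. Li, *Regularity of solutions for an integral system of Wolff type*, Adv. Math. 226 (2011), 2676–2699.

[MV] V. Moroz, J. Van Schaftingen, *Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics*, J. Funct. Anal. 265 (2013), 153–184; arXiv:1205.6286.
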